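\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Unavoidable knotted zeros]{Unavoidable knotted zeros in the states\\ of a weakly disordered quantum system}
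\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that knotted zeros cannot be avoided in a weak random electromagnetic field. Given a finite link $L$, with overwhelming probability every solution of the stationary Schr\"odinger equation in a ball of the size of the mean free path has a positive density of copies of $L$ in its nodal set, provided only that it satisfies a doubling bound. No boundary condition is imposed. As a consequence, there are Schr\"odinger operators on $\RR^3$, with smooth potentials vanishing at infinity, all of whose generalized eigenfunctions in a prescribed energy range contain every knot and link infinitely many times.
\end{abstract}
\maketitle

\section{Introduction}

Berry \cite{Be01} asked which knots and links can appear in the nodal set of a complex eigenfunction of a quantum system. Enciso, Hartley and Peralta-Salas showed that all of them do, both for the harmonic oscillator \cite{EHP} and for the hydrogen atom \cite{EHP2}, and there are analogous results on the sphere and the torus \cite{EPT}. These theorems select a special element of a very large eigenspace. Other elements of the same eigenspace, such as $(x_1+ix_2)^Ne^{-|x|^2/2}$, have no knots at all.

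From a physical point of view, one would like to know whether the knots are there when nobody has prepared the state. Random superpositions of modes are knotted in simulations \cite{TD}, and for Gaussian waves each admissible nodal topology has positive density \cite{NS,CS}. The random wave conjecture \cite{Be77} predicts similar behavior in chaotic systems, while it fails in most integrable billiards \cite{EGP}. In the existence theorems above the wave is chosen, either by hand or at random. Here we fix the system and let the wave be arbitrary.

We consider the magnetic Schr\"odinger operator on $\RR^3$
\[
H:=(-i\nabla-A)^2+V+U\,,\qquad (V,A):=q*(\lambda W)\,.
\]
Here $W$ is an $\RR^4$-valued white noise, $q\in C_c^\infty(\RR^3)$ is real and even with $\widehat q>0$, the deterministic function $\lambda>0$ is the strength of the disorder, and $U$ is a real background potential. Thus $V$ and $A$ are smooth Gaussian fields with finite range of dependence. A \emph{stable copy} of a link $L$ is a union of connected components of $\psi^{-1}(0)$ that has the form $\Phi(L)$, with $\Phi$ a diffeomorphism of $\RR^3$, and persists under $C^1$-small perturbations of $\psi$.

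Our first result provides systems in which every state has every knot. We write $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\begin{theorem}\label{T.main}
Let $U=0$ and $\lambda(x)=\lambda_0\langle x\rangle^{-\alpha}$, with $\lambda_0>0$ and $0<\alpha\le\frac12$. Almost surely, for every $E>0$, every polynomially bounded solution $\psi\notin L^2(\RR^3)$ of $H\psi=E\psi$ has infinitely many stable copies of every finite link in its nodal set.

Furthermore, let $\alpha=\frac12$ and let $I\subset(0,\infty)$ be a compact interval. With probability tending to $1$ as $\lambda_0\to0$, the same holds for every nonzero polynomially bounded solution with $E\in I$.
\end{theorem}

The potentials vanish at infinity, so the essential spectrum is $[0,\infty)$. The polynomially bounded solutions include the generalized eigenfunctions that diagonalize $H$ \cite{PSW}. For $\lambda_0=0$ these are plane waves, which have no zeros.

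Theorem \ref{T.main} follows from a local statement. When $\lambda$ is of size $\ep$, the mean free path is of order $\ep^{-2}$ \cite{EY}. At this scale, all solutions reproduce any given solution of the Helmholtz equation at a positive proportion of points.

\begin{theorem}\label{T.local}
Fix a complex solution of $\Delta\vp+\vp=0$ in $\RR^3$, a closed ball $\mathcal B\subset\RR^3$, a compact interval $I\subset(0,\infty)$ and positive constants $\delta,\varrho,Q,N$. There is $c>0$ such that the following holds for all small $\ep$. Let $B$ be a ball with center $x_0$ and radius $\varrho\ep^{-2}$, and assume that $\ep/Q\le\lambda\le Q\ep$ in $2B$. Then, with probability at least $1-\ep^N$, whenever
\[
|\nabla U|\le Q\ep^4\ \text{ in }2B\,,\qquad k^2:=E-U(x_0)\in I\,,
\]
every nonzero solution $\psi\in L^2(2B)$ of $H\psi=E\psi$ with
\begin{equation}\label{doub}
\int_{2B}|\psi|^2\le Q\int_B|\psi|^2
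\end{equation}
satisfies
\[
\inf_{\gamma>0}\big\|\gamma\,\psi(x+\cdot/k)-\vp\big\|_{C^1(\mathcal B)}<\delta
\]
for all $x$ in a subset of $2B$ of volume at least $c\ep^{-6}$.
\end{theorem}

The exceptional event does not depend on $U$, $E$ or $\psi$, so the boundary values of $\psi$ may be designed with full knowledge of the medium. By \cite[Lemma 2.2]{EHP}, any finite link $L$ has a copy in the nodal set of some solution $\vp$ of the Helmholtz equation, along which $\nabla\Real\vp$ and $\nabla\Imag\vp$ are independent. For this $\vp$ and suitable $\mathcal B$ and $\delta$, Theorem \ref{T.local} gives $c'\ep^{-6}$ disjoint stable copies of $L$ in $2B$. For bound states we obtain the following.

\begin{corollary}\label{C.osc}
Let $\lambda\equiv\ep$ and $U=\ep^8|x|^2$. Fix a finite link $L$, a compact interval $I\subset(0,\infty)$ of positive length, $0<\theta<1$ and $N>0$. For small $\ep$, with probability at least $1-\ep^N$, every normalized eigenfunction with eigenvalue $E\in I$ and $\int_{\{U\le E-\theta\}}|\psi|^2\ge\ep^N$ has at least $c\ep^{-6}$ disjoint stable copies of $L$. The last condition holds for all but a fraction $O(\theta^{3/2})$ of any orthonormal basis of eigenfunctions with eigenvalues in $I$.
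\end{corollary}

The difficulty is that solutions in a ball of radius $R$ depend on about $R^2$ parameters. For a fixed incoming wave, concentration of measure bounds the probability of avoiding a knot only by $e^{-cR^2}$ with a tiny $c$, which is useless for a union bound. The key idea is a general property of monochromatic waves. Take \emph{any} random wave and observe it through a Gaussian noise, gaining $O(R^2)$ bits of information. Then its conditional law near a typical point is Gaussian (Lemma \ref{L.gauss}). Hence either the observation leaves a degenerate covariance, or every pattern occurs. The first option is excluded because scattering puts more information into the wave than the observation and the boundary values can account for.

The noisy observation is Eldan's stochastic localization \cite{El}, in the form given in \cite{EM}. The use of entropy to treat all almost eigenvectors at once is due to Backhausz and Szegedy \cite{BS}, for random regular graphs. Matrix concentration was applied to the Born series by Black, Drogin and Hern\'andez \cite{BDH}, and we use \cite{BBH} to avoid logarithmic losses. Treating concentrated vectors separately is a standard strategy in random matrix theory \cite{RV}. Gaussian waves were obtained for a nonlocal random perturbation in \cite{MV}, and for propagated Lagrangian states in \cite{IV}. We do not identify the exact local law of the solutions, and our constants are not effective. We expect the exponent $\frac12$ to be optimal (compare \cite{Bo}), but do not prove it.

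Theorem \ref{T.local} is proved in Section \ref{S.local}, and its consequences in Section \ref{S.main}. The four lemmas on which it rests occupy Sections \ref{S.born}--\ref{S.nondeg}. Section \ref{S.remark} discusses real solutions and other dimensions.

\section{Proof of Theorem \ref{T.local}}\label{S.local}

We will work on the torus $\TT:=(\RR/R\mathbb Z)^3$, where $R$ is large and $\ka:=\ep\sqrt R$ is a small constant. We divide $\TT$ into equal cubes of side between $1$ and $2$, called \emph{cells}. The norms $\|\cdot\|_p$, the inner product and the measure $|S|$ of a set refer to the normalized measure of $\TT$, and $\|\cdot\|:=\|\cdot\|_2$. Integrals written with $dx$ are not normalized. Let $B_\rho$ be the ball of radius $\rho R$ centered at $0$. A \emph{cutoff} is a fixed smooth compactly supported function of $x/R$. We fix a cutoff $\chi$ that equals $1$ on $B_{1/5}$ and is supported in $B_{1/4}$. We set
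\[
n:=R^2\,,\quad a:=\tfrac12-\tfrac1{300}\,,\quad P:=-i\nabla\,,\quad D:=R(P^2-1)\,,\quad \La:=(1+D^2)^{1/2}\,.
\]
We identify Fourier multipliers with their symbols, and denote by $\Pi_K$ the projector on the frequencies with $|D(\xi)|\le K$. For $1\le K\le R/2$, comparison of lattice points with volumes gives
\begin{equation}\label{count}
\operatorname{rank}\Pi_K\le CKn\,,\qquad \#\{\xi:|D(\xi)|,|D(\xi+\eta)|\le K\}\le \frac{CK^{3/2}n}{(R|\eta|)^{1/2}}\,,
\end{equation}
since the second set lies in a slab of width $CK/(R|\eta|)$. For any cutoff $\chi_1$,
\begin{equation}\label{comm}
D(\chi_1v)=\chi_1Dv-2\Div(v\nabla\chi_1)+R^{-1}v\Delta\chi_1\,,
\end{equation}
where $\chi_1$ is differentiated in the variable $x/R$. Taking $v=(D+i)^{-1}r$, we get
\begin{equation}\label{split}
\chi_1r=De_0+e_1+\Div e_2\,,\qquad \operatorname{supp}e_j\subset\operatorname{supp}\chi_1\,,\qquad \|e_j\|\le C\|\La^{-1}r\|\,.
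\end{equation}

Let $W$ be a white noise on $\TT$ and $\varsigma:\TT\to[1/Q,Q]$ a measurable function. Put
\[
(V_W,A_W):=q*(\varsigma W)\,,\qquad X=X_W:=\sqrt R\,(V_W-A_W\cdot P-P\cdot A_W)\,.
\]
By a \emph{solution} we now mean a function $u\in H^2_{\rm loc}(B_{1/3})$ such that
\begin{equation}\label{eq}
\big|(D+\ka X+\ka^2|A_W|^2)u\big|\le\ka^2|u|\,,\qquad \|u\|_{L^2(B_{1/3})}=1\,,
\end{equation}
and we write $f:=\chi u$. All estimates are uniform in $\varsigma$. They are also uniform when the profiles $q$ defining $V_W$ and $A_W$ range over a compact family of dilates and positive multiples of $q$.

The first lemma says that all solutions obey the Born approximation.

\begin{lemma}\label{L.born}
There are $\ka_0>0$ and events $\Omega_R$ of probability $1-O(R^{-\infty})$ on which $\|(V_W,A_W)\|_{C^1}\le\log R$ and the following holds. For all $b$,
\begin{equation}\label{Xb}
\|\La^{-1}Xb\|\le C\|b\|^{1/3}\|\La b\|^{2/3}\,.
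\end{equation}
If $\ka\le\ka_0$, every solution satisfies $\|\La^af\|\le C$, and for $1\le K\le R/2$ there is $b\in\ran\Pi_K$ such that, with $\tau:=\ka+K^{-20}+R^{-1/3}$,
\begin{equation}\label{born}
\|\La b\|\le C\,,\qquad \|f-b\|\le C\tau\,,\qquad \|\La^{-1}(\chi Du+\ka Xb)\|\le C\ka\tau^{1/3}\,.
\end{equation}
\end{lemma}

A \emph{random solution} consists of a sequence $R\to\infty$ (with $\ka$ fixed), events contained in $\Omega_R$ of probability at least $R^{-N}$ for some fixed $N$, and a solution $u$ depending measurably on $W$ on each of these events. When dealing with a random solution, all probabilities are conditioned on these events. By the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Ke}, if no random solution has a given Borel property, then with probability $1-O(R^{-\infty})$ no solution has it.

The second lemma shows that a solution cannot live on a small set, as a narrow beam would.

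\begin{lemma}\label{L.spread}
Given $Q_1$, for all small enough $\ka$ there is $s>0$ such that no random solution satisfies both $\|u\|_{L^2(B_{1/10})}\ge1/Q_1$ and $\|u\|_{L^1(B_{1/4})}\le s$.
\end{lemma}

Let $g$ be a bounded random vector in a finite-dimensional subspace of $L^2(\TT)$, regarded as a real Hilbert space. Its \emph{noisy observation} is
\[
Y_t:=tg+n^{-1/2}\mathsf B_t\,,
\]
where $\mathsf B$ is an independent standard Brownian motion in that subspace. Let $\cF_t$ be the filtration of $Y$ and $\Gamma_t$ the conditional covariance of $g$. The conditional law of $g$ depends only on $Y_t$. We recall \cite{El,EM} the following bounds for the mutual information and the covariance:
\begin{equation}\label{chan}
\mathcal I(g;\cF_t)\le\tfrac12nt\,\EE\|g\|^2\,,\qquad n\int_0^\infty\EE\|\Gamma_t\|_{\HS}^2\,dt\le\EE\|g\|^2\,.
\end{equation}
The second holds because the conditional mean is a martingale with quadratic variation $n\|\Gamma_t\|_{\HS}^2\,dt$. For complex $h\in C^\infty_c(\RR^3)$, put $L_hg:=\Real(h*g)$. The next lemma has nothing to do with the disorder.

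\begin{lemma}\label{L.gauss}
Let $g=g_R$ be any random functions on $\TT$ with frequencies in $\{|\xi|\le2\}$ and $\|\La^ag\|\le C$. There are times $t=t_R\in[1,2]$ with the following property. Fix $h$, let $m_h(x)$ and $v_h(x)$ be the mean and variance of $L_hg(x)$ given $Y_t$, and let $x$ be uniform in $\TT$. As $R\to\infty$:
\begin{enumerate}
\item[(i)] $\EE[e^{i\beta L_hg(x)}\mid Y_t,x]-e^{i\beta m_h(x)-\beta^2v_h(x)/2}\to0$ in probability, for each $\beta\in\RR$.
\item[(ii)] $\EE\|v_h(\cdot+y)-v_h\|_1\to0$ for each $y\in\RR^3$.
\end{enumerate}
\end{lemma}

Given a random solution, we apply this to $g:=1_{|P|\le2}f$. Note that $\|f-g\|\le CR^{-a}$. We call $h$ \emph{$\delta_0$-admissible} if $\sup|\widehat h|<1$ and
\[
|\widehat h(\theta)|^2+|\widehat h(-\theta)|^2>\tfrac12
\]
for all $\theta\in\mathbb S^2$ outside a set of area less than $\delta_0$. This is an open condition. The last lemma says that the conditional variances do not degenerate.

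\begin{lemma}\label{L.nondeg}
Given $s>0$, there is $\delta_0>0$ such that for all small enough $\ka$ there is $\sigma>0$ with the following property. For any random solution with $\|u\|_{L^1(B_{1/10})}\ge s$ and any finite family of $\delta_0$-admissible functions $h_1,\dots,h_l$,
\[
\liminf_{R\to\infty}\EE\big\|\min\{1,v_{h_1},\dots,v_{h_l}\}\big\|_{L^1(B_{1/8})}\ge\sigma\,.
\]
\end{lemma}

Let $\mathcal M\subset C^1(\RR^3)$ be the space of solutions of the Helmholtz equation, and let $\mathcal O\subset C^1(\RR^3)$ be an open set that meets $\mathcal M$. We claim that, for a random solution as in Lemma \ref{L.nondeg} and $x$ uniform in $B_{1/8}$,
\begin{equation}\label{claim}
\liminf_{R\to\infty}\PP\big(f(x+\cdot)\in\mathcal O\big)>0\,.
\end{equation}

Let $\mu_R$ be the conditional law of $f(x+\cdot)$ given $(Y_t,x)$. On $\Omega_R$ we have $|\Delta u+u|\le o(1)(|u|+|\nabla u|)$. By interior $C^{1,1/2}$ estimates and Markov's inequality, the random measures $\mu_R$ are therefore tight. Along a subsequence that realizes the lower limit, they converge in law to a random probability measure $\mu$ on $\mathcal M$.

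Apply Lemma \ref{L.gauss} to a countable dense set of functions $h$. By (i), $\mu$ is almost surely Gaussian, and $v_h(x)$ converges jointly with $\mu_R$ to the variance $v^\mu_h$ of $\phi\mapsto L_h\phi(0)$ under $\mu$. By (ii), $v^\mu_h$ does not change when $h$ is translated. Applying Lemma \ref{L.nondeg} to longer and longer initial segments of a dense sequence of admissible functions, we find that, with positive probability, $v_h^\mu>0$ for all admissible $h$.

On this event $\mu$ has full support in $\mathcal M$. Otherwise, since the support of a Gaussian measure is a closed affine subspace, some nonzero continuous real functional on $\mathcal M$ has variance zero. By the mean value property it has the form $L_h\phi(0)$. Since plane waves span a dense subspace of $\mathcal M$, the analytic function $H_0(\xi):=|\widehat h(\xi)|^2+|\widehat h(-\xi)|^2$ is positive almost everywhere on $\mathbb S^2$. Take a real even $m\in C_c^\infty$ such that $\widehat m$ uniformly approximates a compactly supported function that lies between $0$ and $0.9(H_0+\eta)^{-1/2}$ and equals the latter on $\mathbb S^2$. For small $\eta$, the function $h*m$ is admissible. But $L_{h*m}\phi=m*L_h\phi$ has variance zero by translation invariance, a contradiction. Hence $\EE\mu(\mathcal O)>0$, and \eqref{claim} follows from the portmanteau theorem.

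By measurable selection, \eqref{claim} implies the following. For each $N$ there is $c>0$ such that, for large $R$ and with probability at least $1-R^{-N}$, every solution with $\|u\|_{L^1(B_{1/10})}\ge s$ has $f(x+\cdot)\in\mathcal O$ for a fraction at least $c$ of the points of $B_{1/8}$.

We can now prove the theorem. Consider a ball of radius comparable to $R=\ka^2\ep^{-2}$ centered in $\frac32B$. The oscillation of $U$ there is $O(\ka^4/R)$. So, for small $\ka$, $E-U$ is within $O(\ka^4/R)$ of a number $k'^2$ taken from a fixed net with polynomially many elements. We dilate by $k'$ and periodize the noise in a cube around the ball. The equation $H\psi=E\psi$ then implies \eqref{eq} for a multiple of $\psi$. Dilations change $q$ within a compact family and radii by bounded factors. Below we use polynomially many balls and values of $k'$, so a union bound applies.

Cover $B$ by translates of $B_{1/10}$ such that the corresponding translates of $B_{1/3}$ have bounded overlap. By \eqref{doub}, one of them satisfies $\|u\|_{L^2(B_{1/10})}\ge1/Q_1$, where $Q_1$ does not depend on $\ka$. Fix $\ka$ as in Lemma \ref{L.spread}. Then $\|u\|_{L^1(B_{1/4})}\ge s$ for this ball.

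Next cover this copy of $B_{1/4}$ in the same way at a much smaller scale $R'=\ka'^2\ep^{-2}$. By Cauchy--Schwarz and the pigeonhole principle, for one of the new balls the normalized solution satisfies $\|u\|_{L^1(B_{1/10})}\ge cs$, with $c$ independent of $\ka'$. We fix $\ka'$ so small that Lemma \ref{L.nondeg} applies, and use the consequence of \eqref{claim} with
\[
\mathcal O:=\big\{\phi:\inf_{\gamma>0}\|\gamma\phi-\vp\|_{C^1(2\mathcal B)}<\delta/2\big\}\,.
\]
Since $k'/k\to1$, the theorem follows.

\section{Proof of Theorem \ref{T.main} and Corollary \ref{C.osc}}\label{S.main}

For $x\in\mathbb Z^3$, let $B(x)$ be the ball with center $x$ and radius $\langle x\rangle^{2\alpha}/10$. Theorem \ref{T.local} applies to it with $\ep=\lambda(x)$ and $\varrho=\lambda_0^2/10$. Take $N=4/\alpha$. By the Borel--Cantelli lemma, almost surely its conclusion holds for all but finitely many $x$. This is true for each link type, each integer $Q$ and each interval $I$ with rational endpoints.

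It remains to find arbitrarily distant balls that satisfy \eqref{doub} with a fixed $Q$. Put $m(x):=\int_{B(x)}|\psi|^2\le C\langle x\rangle^M$. As $\psi\notin L^2$, there are arbitrarily large $x_0$ with $m(x_0)\ge|x_0|^{-4}$. The ball $2B(x)$ is covered by at most $C_1$ balls $B(x')$ with $\frac12\le|x'|/|x|\le2$. So if \eqref{doub} fails at $x$ with $Q=C_12^{4M+16}$, then $m(x')>2^{4M+16}m(x)$ for one of them. Iterating from $x_0$, the polynomial bound forces the process to stop in fewer than $\frac12\log_2|x_0|$ steps. It stops at a ball that satisfies \eqref{doub} and has $|x|\ge|x_0|^{1/2}$. This proves the first assertion.

For the second one, let $\alpha=\frac12$. We must show that a solution $\psi\in L^2$ with $E\in I$ vanishes. Cover $\{|x|\ge1/\lambda_0\}$ by balls of bounded overlap whose radii are a small multiple of their distance to the origin, and take a subordinate partition of unity by cutoffs. In each ball the equation reduces to \eqref{eq} with $R\approx|x|$ and $\ka\approx\lambda_0$, using a net of $O(R^3)$ wave numbers. With probability tending to $1$, all the corresponding events $\Omega_R$ hold, and $\langle x\rangle(|V|+|A|+|\nabla A|)\le\lambda_0^{1/3}$ for $|x|\le2/\lambda_0$.

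Lemma \ref{L.born} gives $\|\La^{-1}\chi Du\|\le C\lambda_0$ in each ball. Applying \eqref{split} and summing over the partition, we obtain
\[
(P^2-E)(\psi-e)=F\,,\qquad \|e\|_{L^2}+\|\langle x\rangle F\|_{H^{-1}}\le C\lambda_0^{1/3}\|\psi\|_{L^2}\,.
\]
The function $\widehat F$ is locally in $H^1$. Since $\widehat F/(|\xi|^2-E)\in L^2$, it vanishes on the sphere $|\xi|^2=E$. Hardy's inequality along rays then gives, as in \cite{Ag}, $\|\psi-e\|_{L^2}\le C\|\langle x\rangle F\|_{H^{-1}}$. Hence $\psi=0$ if $\lambda_0$ is small, and Theorem \ref{T.main} is proved.

For Corollary \ref{C.osc}, we apply Theorem \ref{T.local} to the polynomially many balls of radius $\ep^{-2}$ with integer centers in $\{U\le\max I\}$. By hypothesis, some ball centered in $\{U\le E-\frac34\theta\}$ has mass at least $\ep^{N+C}$. The iteration above, with a fixed $Q$, stops in $O(\log\frac1\ep)$ steps, and $U$ changes by $o(1)$ along the way. This gives the copies of $L$.

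Finally, $|V|+|A|^2\le\ep^{1/2}(1+U)$ on $\RR^3$ with probability $1-O(\ep^\infty)$. By comparison with the harmonic oscillator, $I$ then contains at least $c\ep^{-12}$ eigenvalues. An eigenfunction that violates the hypothesis has $\int U|\psi|^2\le C$ and $\int|\nabla\psi|^2\le2\theta$. The min-max principle for $P^2/\theta+U$ shows that at most $C\theta^{3/2}\ep^{-12}$ such functions can be orthonormal.

\section{Proof of Lemma \ref{L.born}}\label{S.born}

We first show that there is $\ka_1>0$ such that, with probability $1-O(R^{-\infty})$,
\begin{equation}\label{res}
\sup_{\zeta\in\mathbb C,\ |\zeta|\le\ka_1}\|\La^a(D+i+\zeta X)^{-1}\La^a\|\le C\,,\qquad \big\|\La^{-a}|A_W|^2\La^{-a}\big\|\le C\,.
\end{equation}
We use the following result \cite[Theorem 2.1]{BBH}. Let $Z=A_0+\sum g_jA_j$ be a self-adjoint $m\times m$ matrix, with $g_j$ independent standard Gaussians. Let $Z_{\rm free}:=A_0\otimes1+\sum A_j\otimes(l_j+l_j^*)$, where the $l_j$ are the free creation operators, so that $l_i^*l_j=\delta_{ij}$. Put
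\[
\mathsf s^2:=\Big\|\sum_{j\ge1} A_j^2\Big\|\,,\qquad \mathsf v^2:=\sup_{\|M\|_{\HS}\le1}\sum_{j\ge1}|\operatorname{tr}MA_j|^2\,.
\]
Then, with probability at least $1-e^{-t^2}$, the spectrum of $Z$ lies within distance $C((\mathsf{sv})^{1/2}\log^{3/4}m+\mathsf vt)$ of that of $Z_{\rm free}$.

The bound $\|(V_W,A_W)\|_{C^1}\le\log R$ is standard. It implies that $X:H^{1/2}\to H^{-1/2}$ has norm at most $C\sqrt R\log R$. Let $X''$ be the part of $X$ that comes from the frequencies $|\eta|\le R^{-2/3}$ of $q$. Its coefficients obey the same bound with an extra factor $R^{-1}$. Let $X'$ be the compression of $X-X''$ to the frequencies $|\xi|\le R^{1/6}$. The symbol $\langle\xi\rangle^{1/2}\La^{-a}$ is bounded, and it is $O(R^{-a+(1/2-2a)/6})$ for $|\xi|>R^{1/6}$. Hence $\|\La^{-a}(X-X')\La^{-a}\|\to0$, and it suffices to treat the matrix $X'$.

Put $\Sigma(F):=\EE[X'FX']$ and $G:=(D+i)^{-1}$. If $F\ge0$ is a multiplier, then $\Sigma(F)$ and $\EE[XFX]$ are bounded above by $Q^2$ times the multiplier
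\begin{equation}\label{self}
n^{-1}\sum_{\xi'}\widehat q(\xi-\xi')^2\,(1+|\xi+\xi'|^2)\,F(\xi')\,.
\end{equation}
Summing over dyadic shells with \eqref{count}, we get
\begin{equation}\label{Sig}
\|\Sigma(\La^{2a-2})\|\le C\,,\qquad \|\La^{-a}\Sigma(\La^{-2a})\La^{-a}\|\le CR^{1-2a}\,.
\end{equation}

We also have $\|\Sigma(G)\|\le C$. Indeed, $\EE[XGX]$ is an integral over $z\in\TT$ of terms $\varsigma(z)^2X_z(RG)X_z$, where $X_z$ is a first order operator with smooth coefficients supported near $z$. The kernel of $RG$ is the periodization of $e^{-ik|x|}/(4\pi|x|)$, where $k^2=1-i/R$ and $\Imag k<0$. So $RG$ maps $H^{-1}$ to $H^1$ on balls of fixed size, uniformly in $R$, and $\EE[XGX]$ is bounded. The truncations change this by $O(1)$. This follows from Cauchy--Schwarz, because \eqref{self} with $F=|G|$ is $O(\log R)$, its part with $|\xi-\xi'|\le R^{-2/3}$ is $O(R^{-1})$, and its part with $|\xi'|>R^{1/6}$ is $O(1)$.

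For the matrix $\La^{-a}X'\La^{-a}$, \eqref{Sig} gives $\mathsf s^2\le CR^{1/150}$. Moreover, with $\omega:=\langle\xi\rangle\La^{-2a}1_{|\xi|\le R^{1/6}}$, Cauchy--Schwarz on each diagonal gives
\[
\mathsf v^2\le\frac Cn\sup_{|\eta|>R^{-2/3}}\sum_\xi\omega(\xi)\,\omega(\xi+\eta)\le CR^{-1/40}\,.
\]
For the last step take $K=R^{1/18}$. The terms with $|D(\xi)|,|D(\xi+\eta)|\le K$ contribute $O(R^{-1/12})$ by \eqref{count}. For the others use Cauchy--Schwarz, together with $\sum\omega^2\le Cn$ and $\sum_{|D|>K}\omega^2\le CnK^{1-4a}$. Thus $\mathsf{sv}$ and $\mathsf v$ are bounded by negative powers of $R$.

The free version of $X'$ is $\mathsf L+\mathsf L^*$, where $\mathsf L^*F\mathsf L=\Sigma(F)$. Therefore
\[
D+i+\zeta(\mathsf L+\mathsf L^*)=(1+\zeta\mathsf L^*G)(D+i)(1+\zeta G\mathsf L)-\zeta^2\Sigma(G)\,.
\]
By \eqref{Sig}, the operators $\La^aG\mathsf L\La^{-a}$ and $\La^{-a}\mathsf L^*G\La^a$ are bounded, and $\|\La^aG\La^a\|\le1$. So for small $|\zeta|$ the operator $\La^{-a}(D+i+\zeta(\mathsf L+\mathsf L^*))\La^{-a}$ has an inverse of norm at most $2$. We apply the quoted theorem, with $t=\log R$, to the self-adjoint dilation of $\La^{-a}(D+i+\zeta X')\La^{-a}$, for $\zeta$ in a net of polynomial size. This gives the first bound in \eqref{res}.

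For the second bound we may restrict to $|\xi|\le2$, because $\La^{-a}\le CR^{-a}$ elsewhere. We have $|A_W|^2\le\sum_z\xi_z1_z$, where $z$ runs over the cells. The variables $\xi_z$ have bounded means, can be truncated at $\log^2R$, and split into boundedly many independent families. Each compressed matrix $\La^{-a}1_z\La^{-a}$ has trace $O(R^{-2a})$, and their sum is at most $1$. The matrix Chernoff inequality \cite[Theorem 1.1]{Tr} now gives the bound. We let $\Omega_R$ be the event on which all these estimates hold.

Cauchy's estimate for the derivative at $\zeta=0$ in \eqref{res} gives $\|\La^{a-1}X\La^{a-1}\|\le C$, and \eqref{Xb} follows by interpolation.

Let $u$ be a solution and $g_0:=if+[D,\chi]u$. Caccioppoli's inequality gives $\|g_0\|\le C$. By \eqref{eq} and \eqref{res},
\[
(D+i+\ka X)f=g_0+g_1\,,\qquad \|\La^{-a}g_1\|\le C\ka^2\|\La^af\|+C\ka(\ka+R^{-1/3})\,.
\]
For small $\ka$, \eqref{res} yields $\|\La^af\|\le C$. Put $b^0:=Gg_0$. Taylor's formula in $\zeta$ gives
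\[
\|\La^a(f-b^0+\ka GXb^0)\|\le C\ka(\ka+R^{-1/3})\,.
\]
Since $(D+i)(f-b^0)=\chi Du$, we conclude that
\begin{equation}\label{born0}
\|f-b^0\|\le C\ka\,,\qquad\|\La^{-1}(\chi Du+\ka Xb^0)\|\le C\ka(\ka+R^{-1/3})\,.
\end{equation}
In particular $\|\La^{-1}\chi Du\|\le C\ka$. The same argument gives this bound for any cutoff supported in $B_{1/4}$.

On the range of $1-\Pi_K$ we have $\langle\xi\rangle\le C|D|/K$. Dividing \eqref{comm} by $D$ and iterating twenty times, we find that for any $v$ and any cutoff $\chi_1$,
\begin{equation}\label{tail}
\|(1-\Pi_K)\chi_1v\|\le CK^{-20}\|v\|_{L^2(\operatorname{supp}\chi_1)}+C\sum_{\chi'}\|\La^{-1}\chi'Dv\|\,,
\end{equation}
where $\chi'$ runs over the derivatives of $\chi_1$ of order at most $40$. Thus $\|(1-\Pi_K)b^0\|\le C\tau$. The function $b:=\Pi_Kb^0$ satisfies \eqref{born}, by \eqref{Xb} and \eqref{born0}.

\section{Proof of Lemma \ref{L.spread}}\label{S.spread}

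We begin with some tools that will also be used in Section \ref{S.nondeg}. For a $\sigma$-algebra $\cG$, let $\Ent(W|\cG)$ be the expected relative entropy of the conditional law of $W$ with respect to the law of white noise. For a random solution,
\begin{equation}\label{ent}
\Ent(W|\cG)\le N\log R+\mathcal I(W;\cG)\,.
\end{equation}
If the noise is revealed successively on disjoint sets, each determined by the information already available, the conditional entropies of the pieces add up to at most $\Ent(W|\cG)$. This is the chain rule.

If $S$ is a $\cG$-measurable union of cells, Talagrand's inequality \cite{Ta,FU} provides a coupling
\begin{equation}\label{T2}
W1_S=W'+w\,,\qquad \EE|w|^2\le2\Ent(W1_S|\cG)\,,\qquad |w|^2:=\int|w(x)|^2dx\,,
\end{equation}
where $W'$ is a white noise on $S$ conditionally on $\cG$. We realize such couplings with auxiliary independent random variables.

For $b$ with frequencies in $\{|\xi|\le2\}$, put $b^*(x):=\sup_y\langle y\rangle^{-3}|b(x+y)|$. It is standard that $|\nabla b|\le Cb^*$, that $b^*$ is comparable at nearby points, and that $\|b^*\|_p\le C\|b\|_p$ for $p\ge2$. Integration by parts gives
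\begin{equation}\label{T}
\int\phi\,X_Wb\,dx=\sqrt R\int\varsigma\, W\cdot T(\phi,b)\,dx\,,\qquad T(\phi,b):=q*\big(\phi b,\ i(\phi\nabla b-b\nabla\phi)\big)\,.
\end{equation}
So if $\phi$ also has frequencies in $\{|\xi|\le2\}$ and $w$ is supported in $S$,
\begin{equation}\label{hold}
|\langle\phi,X_wb\rangle|\le Cn^{-1/2}|w|\,\|\phi\|_{8/3}\,\|1_Sb^*\|_8\,.
\end{equation}

Fix $C_0$ such that $\operatorname{rank}\Pi_{C_0}\ge cn$, and a function $0\le\varpi\in C_c^\infty(-2C_0,2C_0)$ equal to $1$ on $[-C_0,C_0]$. For a white noise $W'$ on $S$, the quantity
\[
\mathcal E_S(b):=\EE\langle\varpi(D)X_{W'}b,X_{W'}b\rangle
\]
is a quadratic form in $b$ and is additive in $S$. By \eqref{T} applied to plane waves, and by the formula \eqref{self} with $\widehat q>0$,
\begin{equation}\label{E}
\mathcal E_S(b)+\EE\|\Pi_{2C_0}X_{W'}b\|^2\le C\|1_Sb^*\|^2\,,\qquad \mathcal E_\TT(b)\ge c\|b\|^2\,.
\end{equation}
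The kernel of $\varpi(D)$ on $\RR^3$ and its gradient are $O(R^{-1}\langle x\rangle^{-1}\langle x/R\rangle^{-\infty})$. So the variance of $\varpi(D)X_{W'}b(x)$ is at most $CR^{-1}\int_S\langle\operatorname{dist}(x,y)\rangle^{-2}b^*(y)^2dy$. As $|x|^{-2}\in L^{4/3}_{\rm loc}$,
\begin{equation}\label{var}
\big\|\EE|\varpi(D)X_{W'}b|^2\big\|_{4/3}\le C\|1_Sb^*\|^2\,.
\end{equation}
The same holds with $D\varpi(D)$ in place of $\varpi(D)$.

Suppose now that a random solution satisfies both inequalities in the lemma. Fix $K$ and take $b$ from Lemma \ref{L.born}. We will construct a test function $\phi$, bounded in $L^{8/3}$, that correlates with $Xb$. Constants called $C$ do not depend on $K$. We write $\nn{\cdot}_p:=(\EE\|\cdot\|_p^p)^{1/p}$.

Let $Y$ be the noisy observation of $b$ in $\ran\Pi_K$. Let $t_0$ be small, and put $t_j:=2^{-j}t_0$ for $0\le j\le J$, where $t_J\in[1/n,2/n]$. Set
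\[
b_j:=\EE[b|\cF_{t_j}]\,,\qquad d_j:=b_j-b_{j+1}\,.
\]
The function $b-Y_t/t$ is Gaussian with pointwise variance at most $CK/t$. Hence, for each $p<\infty$,
\begin{equation}\label{sub}
\nn{b-b_j}_p+\nn{d_j}_p\le C_{K,p}\,t_j^{-1/2}\,.
\end{equation}

Assign to each cell the largest $j\ge1$ such that $b_j^*>t_j^{-9/16}$ somewhere in the cell, and $j=0$ if there is none. Let $S_j$ be the union of the cells with index $j$, and $S_{>j}:=\bigcup_{i>j}S_i$. Both sets are $\cF_{t_j}$-measurable. The set $S_J$ is empty because $\|b_J\|_\infty\le C_K\sqrt n$, and $|S_{>j}|\le Ct_j^{9/8}$ by Chebyshev's inequality. H\"older's inequality and \eqref{sub} with $p=36$ give
\begin{equation}\label{e}
(\EE e^{36})^{1/36}\le C_Kt_0^{1/32}\,,\qquad e:=\sum_j\|1_{S_{>j}}d_j^*\|\,.
\end{equation}
Interpolating between $L^2$ and $L^{14}$ gives $\nn{d_j}_8\le C_Kt_j^{-7/16}$. On $S_j$ we have $b_j^*\le Ct_j^{-9/16}+d_j^*$, and $\|b_j\|\le C$. Therefore
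\begin{equation}\label{L8}
\nn{d_j^*}_8+\nn{1_{S_j}b_j^*}_8\le C_Kt_j^{-7/16}\,.
\end{equation}

We decompose
\begin{equation}\label{dec}
Xb_0=\sum_jX_{W1_{S_j}}b_j+\sum_jX_{W1_{S_{>j}}}d_j\,.
\end{equation}
In decreasing order of $j$, use \eqref{T2} to write $W1_{S_j}=W_j'+w_j$. Here we condition on $\cF_{t_j}$, on $W1_{S_{>j}}$ and on the auxiliary variables already used. These $\sigma$-algebras increase as $j$ decreases. Write also $W1_{S_{>j}}=W_j''+w_j'$, conditioning on $\cF_{t_j}$. By \eqref{chan}, \eqref{ent} and the chain rule,
\[
\EE|w_j|^2+\EE|w_j'|^2\le C(nt_j+N\log R)\,.
\]

Define $\phi:=\sum_j\varpi(D)X_{W_j'}b_j$. This is a martingale with conditionally Gaussian increments. Note that $(\sum_j\|1_{S_j}b_j^*\|^2)^{1/2}\le\|b_0^*\|+e$. The Burkholder--Davis--Gundy inequality at each point, together with \eqref{var} and \eqref{e}, gives
\[
\nn{\phi}_{8/3}+\nn{D\phi}_{8/3}\le C
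\]
if $t_0$ is small in terms of $K$. By orthogonality of the increments and \eqref{E},
\[
\EE\Big\langle\phi,\sum_jX_{W_j'}b_j\Big\rangle=\EE\sum_j\mathcal E_{S_j}(b_j)\ge\tfrac12\EE\,\mathcal E_\TT(b_0)-C\EE e^2\,.
\]
The terms $X_{W_j''}d_j$ in \eqref{dec} contribute $O_K(t_0^{1/32})$ to $\EE\langle\phi,Xb_0\rangle$, by \eqref{E} and the termwise estimates behind \eqref{e}. By \eqref{hold} and \eqref{L8}, the terms with $w_j$ and $w_j'$ contribute at most
\[
C_K\sum_j\Big(t_j+\frac{N\log R}n\Big)^{1/2}t_j^{-7/16}\le C_Kt_0^{1/16}+o(1)\,.
\]
Thus
\begin{equation}\label{low}
|\EE\langle\phi,Xb_0\rangle|\ge c\,\EE\|b_0\|^2-C_Kt_0^{1/32}-o(1)\,.
\end{equation}

On the other hand, $\|u\|_{L^{8/5}(B_{1/4})}\le s^{1/4}$ by interpolation. Hence, by \eqref{born} and \eqref{sub},
\[
\EE\|b-b_0\|^2=\EE\langle b-b_0,b\rangle\le C\tau+C_Kt_0^{-1/2}s^{1/4}=:\tau'\,,
\]
while $|\EE\langle\phi,\chi Du\rangle|=|\EE\langle D(\chi\phi),u\rangle|\le Cs^{1/4}$. Using \eqref{Xb} for $b-b_0$ and \eqref{born}, we obtain
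\[
|\EE\langle\phi,Xb_0\rangle|\le C\tau'^{1/6}+C\tau^{1/3}+C\ka^{-1}s^{1/4}\,.
\]
We also have $\EE\|b_0\|^2\ge(2Q_1)^{-2}-\tau'$ when $\tau$ is small. This contradicts \eqref{low} if we first take $K$ large and $\ka$ small, then $t_0$ small, and then $s$ small.

\section{Proof of Lemma \ref{L.gauss}}\label{S.gauss}

By \eqref{chan}, we can choose $t\in[1,2]$ such that
\begin{equation}\label{HS}
\EE\|\Gamma_t\|_{\HS}^2\le C/n\,.
\end{equation}
Since $\|L_h(1-\Pi_K)g\|\le CK^{-a}$, it suffices to prove (i) and (ii) for the function $G:=L_h\Pi_Kg$ with $K$ fixed. Constants may now depend on $K$ and $h$. We have $G(x)=\Real\langle\pi_x,g\rangle$ with $\|\pi_x\|^2\le Cn$. Write $Y:=Y_t$. Let $\Gamma$ be the conditional covariance operator of $G$, which also satisfies \eqref{HS}, and let $v(x;Y)$ be the conditional variance of $G(x)$.

The Fourier coefficient of $v$ at $\eta$ is $\sum_\xi\Gamma(\xi+\eta,\xi)$, and the number of terms is bounded in \eqref{count}. Let $\bar v$ be the part of $v$ with $|\eta|\le R^{-1}\log R$. By Cauchy--Schwarz,
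\begin{equation}\label{slow}
\EE\|v-\bar v\|^2\le Cn(\log R)^{-1/2}\,\EE\|\Gamma\|_{\HS}^2\to0\,.
\end{equation}
Since $|\nabla\bar v|\le CR^{-1}\log^4R$, this proves (ii).

The conditional law of $g$ is its a priori law weighted by
\[
\exp\big(n\Real\langle Y,g\rangle-\tfrac12nt\|g\|^2\big)\,.
\]
So weighting it further by $e^{\beta G(x)}$ amounts to replacing $Y$ by $Y^\beta:=Y+\beta\pi_x/n$. Therefore $\Psi_x(\beta):=\log\EE[e^{\beta G(x)}|Y]$ satisfies
\[
\Psi_x''(\beta)=v(x;Y^\beta)\,.
\]
Given $g$, the vector $Y$ is Gaussian with covariance $t/n$. The shift has squared Cameron--Martin norm $\beta^2\|\pi_x\|^2/(nt)\le C\beta^2$. Consequently, for any function $F$ and $x$ uniform,
\begin{equation}\label{CM}
\EE|F(x,Y^\beta)|\le e^{C\beta^2}\big(\EE F(x,Y)^2\big)^{1/2}\,.
\end{equation}
By \eqref{slow}, $\EE|v(x;Y^\beta)-\bar v(x;Y^\beta)|\to0$, uniformly for bounded $\beta$.

It remains to see that $\bar v$ is insensitive to the shift. The derivative of a variance under an exponential weight is a third central moment. Hence $\partial_\beta\bar v(x;Y^\beta)=F(x,Y^\beta)$, with
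\[
F(x,Y):=\sum_{|\eta|\le R^{-1}\log R}e^{i\eta\cdot x}\Cov(Z_\eta,G(x)\mid Y)\,,
\]
where the $Z_\eta$ are the Fourier coefficients of $(G-\EE[G|Y])^2$. They are bounded, so $\|\Cov(Z_\eta,G(\cdot)|Y)\|^2\le C\|\Gamma\|_{\HS}$. By \eqref{HS}, $\EE F^2\le Cn^{-1/2}\log^6R\to0$. Using \eqref{CM} again, we conclude that
\[
\EE|\Psi_x''(\beta)-\Psi_x''(0)|\to0
\]
uniformly for bounded $\beta$. Integrating twice, the conditional Laplace transform of $G(x)-\EE[G(x)|Y]$ is asymptotic in probability to $e^{\beta^2v(x;Y)/2}$, locally uniformly in $\beta$. Since $v(x;Y)$ is tight, (i) follows.

\section{Proof of Lemma \ref{L.nondeg}}\label{S.nondeg}

We will cut the torus into slabs, and show that in most slabs the noise is almost unaffected by everything we know. Constants may depend on $s$, but not on $\ka$ or on the $h_i$. Set
\[
K:=\ka^{-1/10}\,,\qquad M:=\lceil\ka^{-1/5}\rceil\,,
\]
so that $\tau\le3\ka$ for large $R$. By \eqref{Xb}, the estimates \eqref{born} persist if we replace $b$ by the nearest point of a $\ka$-net of $\{b\in\ran\Pi_K:\|\La b\|\le C\}$. We do so. Then $b$ takes at most $\exp(CKn\log\frac1\ka)$ values.

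\subsection*{Good cells}
Let $\Theta_j$ be the closed cap of $\mathbb S^2$ of angular radius $\frac1{10}$ around the $j$th coordinate vector. Choose $m_1,m_2\in C_c^\infty$ with $m_1+m_2=1$ near $\mathbb S^2$ and $m_j=0$ on $\pm\Theta_j$. Since $\|b\|_{L^1(B_{1/10})}\ge s/2$, we may assume, passing to a subsequence and permuting coordinates, that $\|m_1(P)b\|_{L^1(B_{1/10})}\ge s/4$ with probability at least $\frac12$.

Call a cell \emph{good} if it contains a point $z\in B_{1/10}$ with
\[
|m_1(P)b(z)|\ge s/8\,,\qquad b^*(z)\le C_1\,.
\]
Since $\|b\|\le C$, for a suitable $C_1$ the good cells have total measure at least $c_1>0$ on the above event.

We claim that for large $R$, every good cell and every function $\phi(y)=c_+e^{i\theta\cdot y}+c_-e^{-i\theta\cdot y}$ with $\theta\in\Theta_1$ and $\frac12\le|c_+|^2+|c_-|^2\le2$,
\begin{equation}\label{cell}
\int_{\rm cell}|\Real T(\phi,b)|^2dy\ge c\,.
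\end{equation}
Otherwise we translate $z$ to the origin and pass to a limit. We get a polynomially bounded solution $b$ of the Helmholtz equation with $m_1(P)b\ne0$, and a function $\phi$ as above, such that $\Real T(\phi,b)$ vanishes on a cube. By analyticity it vanishes everywhere. Since $\widehat q>0$, this means that
\[
\Real(\phi b)=0\,,\qquad \Imag(\phi\nabla b-b\nabla\phi)=0\,.
\]
Where $\phi\neq0$, the first equation gives $b=iw/\phi$ with $w$ real, and the second becomes $\nabla w=w\nabla\log|\phi|^2$. So $b$ is a multiple of $\bar\phi$, and $m_1(P)b=0$. This contradiction proves \eqref{cell}. It is here that both random fields $V$ and $A$ are needed.

\subsection*{A causal representation}
Write $x=(x_1,x')$. Let $\vartheta\in C_c^\infty(\RR^2)$ be real and even, equal to $1$ for $|\xi'|\le\frac14$ and supported in $\{|\xi'|<\frac12\}$. Put $\omega:=(1-|P'|^2)^{1/2}$. For compactly supported $F$ on $\RR^3$ define
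\[
\mathsf SF(x_1,\cdot):=-\frac1R\int_{-\infty}^{x_1}\frac{\sin((x_1-y)\omega)}\omega\,\vartheta(P')F(y,\cdot)\,dy\,.
\]
Then $\mathsf SD=D\mathsf S=\vartheta(P')$. On a slab of thickness $\ell$ in the variable $x_1$, the operators $\mathsf S$ and $\mathsf S\nabla$ have norm at most $C\ell/R$ on $L^2$. By stationary phase, $\mathsf S$ is the convolution with $R^{-1}\mathcal K$, where
\begin{equation}\label{stat}
\mathcal K(x)=\frac{\cos|x|}{2\pi|x|}+O(|x|^{-2})
\end{equation}
for $x/|x|$ near $\Theta_1$, and this can be differentiated.

We have $\vartheta(P')f=\mathsf S(\chi Du)+f_0$, with $f_0:=\mathsf S[D,\chi]u$. The function $f_0$ is bounded in $L^2(B_{1/3})$, and $Df_0=O(R^{-\infty})$ on $B_{1/6}$. By \eqref{tail}, on $B_{1/7}$ it is within $C\ka^2$ in $L^2$ of a bounded subset of $\ran\Pi_K$. So it is within $C\ka^2$ of a function $f_1$ that takes at most $\exp(CKn\log\frac1\ka)$ values. Let $\tilde\chi$ be a cutoff equal to $1$ on $B_{1/4}$ and supported in $B_{1/3}$. By \eqref{born} and \eqref{split},
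\begin{equation}\label{rep}
\vartheta(P')f=f_1-\ka\,\mathsf S\tilde\chi Xb+J_0\,,\qquad \|J_0\|_{L^2(B_{1/7})}\le C\ka^{4/3}\,.
\end{equation}

Divide $\TT$ into $M$ slabs of cells, of thickness about $R/M$, ordered by increasing $x_1\in[-R/2,R/2)$. Let $S_j$ be the union of the good cells in the $j$th slab. Let $\cG_j$ be generated by $Y_t$, $b$, $f_1$, the noise in the previous slabs, and the noise in the $j$th slab outside $S_j$. By \eqref{chan}, \eqref{ent}, the chain rule and \eqref{T2},
\[
W1_{S_j}=W_j'+w_j\,,\qquad \sum_j\EE|w_j|^2\le CKn\log\tfrac1\ka\,,
\]
where $W_j'$ is a white noise on $S_j$ given $\cG_j$. Since $b^*\le C$ on $S_j$, we have $\|X_{w_j}b\|\le Cn^{-1/2}|w_j|$. Let $J$ be equal to $J_0-\ka\mathsf S\tilde\chi X_{w_j}b$ in the $j$th slab. Then
\begin{equation}\label{J}
\EE\|J\|_{L^2(B_{1/7})}^2\le C\ka^{8/3}+C\ka^2M^{-2}K\log\tfrac1\ka\le C\ka^{23/10}\log\tfrac1\ka\,.
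\end{equation}

Let $h$ be one of the $h_i$, and let $x\in B_{1/8}$ be a point of the $j$th slab far from its faces. By causality, the noise in later slabs does not enter \eqref{rep} near $x$. Hence
\begin{equation}\label{three}
L_h\vartheta(P')f(x)=(\cG_j\text{-measurable})+Z(x)+L_hJ(x)\,,
\end{equation}
where $Z:=-\ka L_h\mathsf S\tilde\chi X_{W_j'}b$. By \eqref{T},
\begin{equation}\label{varZ}
\Var(Z(x)|\cG_j)=\frac{\ka^2}R\int_{S_j}\varsigma^2\,|\Real T(\phi_x,b)|^2dy\,,\qquad \phi_x(y):=\tilde\chi(y)\,(h*\mathcal K)(x-y)\,.
\end{equation}

\subsection*{The lower bound}
Put $\ell:=c_1R/(100M)$ and
\[
\mathcal C:=\{y:y/|y|\in\Theta_1,\ \ell\le|y|\le2\ell\}\,.
\]
Let $S'$ be the union of the good cells at distance more than $3\ell$ from the front face of their slab. With probability at least $\frac12$ we have $|S'|\ge c_1/2$. Let $\mathcal X$ be the set of points $x$ such that $S'$ fills a fraction at least $c_1/4$ of $x-\mathcal C$. This set depends only on $b$, and by Fubini's theorem $\EE|\mathcal X|\ge c_1/8$. A point $x\in\mathcal X$ lies in $B_{1/9}$, in the same slab as $S'\cap(x-\mathcal C)$, and far from the faces of that slab.

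Choose $\delta_0$ so that any set of directions of area $\delta_0$ accounts for a fraction at most $c_1/8$ of $\mathcal C$. Let $z\in x-\mathcal C$ and $\theta:=(x-z)/|x-z|$. By \eqref{stat}, near $z$ the function $4\pi|x-z|\phi_x$ is $C^1$-close to a function $c_+e^{i\theta\cdot y}+c_-e^{-i\theta\cdot y}$ with $\{|c_+|,|c_-|\}=\{|\widehat h(\theta)|,|\widehat h(-\theta)|\}$. Since $h$ is admissible, \eqref{cell} applies on a fraction at least $c_1/8$ of $x-\mathcal C$. So \eqref{varZ} gives
\[
\Var(Z(x)|\cG_j)\ge c\,\frac{\ka^2}R\,\ell^3\,\ell^{-2}\ge c\ka^{11/5}\qquad\text{for }x\in\mathcal X\,.
\]
Further conditioning can only decrease the mean variance. Therefore \eqref{three} yields, for all $x\in B_{1/8}$,
\begin{equation}\label{fin}
\Var\big(L_h\vartheta(P')f(x)\mid Y_t\big)\ge c\ka^{11/5}\,\PP(x\in\mathcal X|Y_t)-\EE\big[|L_hJ(x)|^2\mid Y_t\big]\,.
\end{equation}

Fix $r$ such that all the $h_i$ are supported in $\{|y|\le r\}$, and average \eqref{fin} over $\{|y-x|\le r\}$. The operator $\vartheta(P')$ commutes with $L_h$ and is the convolution with a finite measure. By Lemma \ref{L.gauss}(ii), the average of the left side is thus at most $Cv_h(x)$, up to an error that tends to $0$ in mean. Since $|\widehat h|\le1$, Plancherel's theorem bounds the average of $|L_hJ|^2$ by $8$ times the average of $|J|^2$ over $\{|y-x|\le2r\}$.

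We have obtained $Cv_{h_i}\ge\Xi-o(1)$ for all $i$, where the random function $\Xi\le1$ does not depend on $i$. By \eqref{J}, the expected integral of $\Xi$ over $B_{1/8}$, for the normalized measure, is at least
\[
c\ka^{11/5}-C\ka^{23/10}\log\tfrac1\ka-o(1)\,.
\]
For small $\ka$, the lemma follows with $\sigma$ a small multiple of $\ka^{11/5}$.

\section{A remark about real solutions and other dimensions}\label{S.remark}

The magnetic field is only needed to keep the solutions from being real. If $A=0$ and $\psi$ is real, we take $\vp$ and the functions $h$ real, and $T(\phi,b)=q*(\phi b)$. In the proof of \eqref{cell} the limit then satisfies $\phi b=0$, so $b=0$. The rest of the argument is unchanged.

The dimension only enters through the exponents. In $\RR^d$, $d\ge2$, one takes $n=R^{d-1}$ and $a=\frac12-\frac1{100d}$, and truncates frequencies at $R^{1/(2d)}$ in Section \ref{S.born}. The bounds \eqref{count} still hold, and the kernels decay like $|x|^{-(d-1)/2}$. In Section \ref{S.spread} one uses the weight $\langle y\rangle^{-d}$ and replaces $\frac83$, $8$ and $\frac1{16}$ by $2+\frac2d$, $2d+2$ and $\frac1{4d+4}$. Taking for $\vp$ the radial solution of the Helmholtz equation, we obtain the following.

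\begin{theorem}
Let $d\ge2$. Theorem \ref{T.local} holds in $\RR^d$, with $\ep^{-2d}$ in place of $\ep^{-6}$, both for $H$ and for real solutions of $-\Delta\psi+(V+U)\psi=E\psi$ with real $\vp$. In particular, if $V=q*(\lambda_0\langle x\rangle^{-\alpha}W)$ with $W$ a scalar white noise and $0<\alpha\le\frac12$, then almost surely every real polynomially bounded solution $\psi\notin L^2$ of $-\Delta\psi+V\psi=E\psi$, for every $E>0$, has infinitely many bounded nodal domains.
\end{theorem}

In contrast, for $V=0$ there are bounded solutions in the plane with only two nodal domains \cite{EJN}.

\end{document}
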